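# A short proof of the decorated tangle presentations in types $B$ and $D$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Green's theorems realizing the generalized Temperley–Lieb algebras of types $B$ and $D$ as algebras of decorated tangles. One induction treats both types, over any commutative ring. It uses neither normal forms nor a count of dimensions.

## Introduction

The Temperley–Lieb algebra [**14**] can be defined by generators and relations or, following Kauffman [**11**], by planar diagrams. Graham [**8**] attached an analogous algebra to every Coxeter graph, and Green [**9**, Theorems 4.1 and 4.2] showed that the algebras of types $B$ and $D$ have diagram calculi in which arcs may carry decorations.

Green proves that the natural map to the diagram algebra is onto, using reduced words in the blob algebra of Martin and Saleur [**12**] and the symmetric bridges of tom Dieck [**4**]. He then counts diagrams and compares the result with the rank of the abstract algebra. That rank comes from the theory of fully commutative elements [**7**, **8**, **13**]. The extension of the type $D$ calculus to Brauer and tangle algebras in [**3**] also rests on a computation of ranks. Even in type $A$, the proofs in [**1**, **5**, **6**] go through normal forms.

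In this paper we prove Green's theorems without any of these tools. Induction on the rank shows that the kernel of the natural map is annihilated on both sides by every generator, with one exception in type $B$. On the other hand, apart from trivial cases, a word in the generators has a left identity and a right identity which annihilate the kernel. So if $x-y$ is in the kernel, with $xP=x$ and $Qy=y$, then
$$x=yP=QxP=Qx=y.$$

This last calculation is the standard proof that a regular semigroup is weakly reductive (see [**2**] for the terminology). We have not seen it used to establish a diagram calculus. Lemma 5.2 is a variant of Jones's lemma on the highest generator in a word [**10**], and the elements $Z_m$ occur, in type $D$, in the proof of [**9**, Lemma 6.6]. The descending products in §4 are familiar from [**10**] and [**6**], and the device of numbering all the nodes along one line is Kauffman's (see [**5**]). None of the cited results is needed in the proofs.

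## 1. The algebras of types $B$ and $D$

Let $R$ be a nonzero commutative ring, and let $\delta,\delta'\in R$. The parameter $\delta'$ is used only in type $B$.

For $n\ge1$, consider the graph with vertices $\bar1,2,\dots,n$ in type $B$, and $\bar1,1,2,\dots,n$ in type $D$. The vertex $i$ is adjacent to $i+1$, and $\bar1$ is adjacent to $2$. In sums and inequalities, $\bar1$ counts as $1$. We call every vertex *ordinary*, except for $\bar1$ in type $B$.

Let $A_n$ be the unital $R$-algebra with one generator $E_s$ for each vertex $s$, and relations
$$
\begin{aligned}
E_s^2&=\delta E_s &&\text{if $s$ is ordinary, and } E_{\bar1}^2=\delta'E_{\bar1}\text{ in type $B$;} &&(1)\\
E_sE_t&=E_tE_s &&\text{if $s,t$ are not adjacent;} &&(2)\\
E_sE_tE_s&=E_s &&\text{if $s,t$ are adjacent and both ordinary;} &&(3)\\
E_sE_tE_sE_t&=E_sE_t &&\text{if $s,t$ are adjacent.} &&(4)
\end{aligned}
$$

In type $D$, relation (4) is redundant, and $A_n$ is the algebra $TL(D_{n+1})$ of [**9**]. In type $B$, suppose that $1/2\in R$ and $\delta'=\delta/2$, and put $E_1=2E_{\bar1}$. The relations then become those defining $TL(B_n)$ in [**9**]. In particular, $E_1^2=\delta E_1$, and $E_iE_jE_iE_j=2E_iE_j$ for $\{i,j\}=\{1,2\}$.

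**Remark.** The setting of [**9**] is $R=\mathbb Z[v,v^{-1}]$ and $\delta=v+v^{-1}$, with $1/2$ adjoined in type $B$. To recover the description as a Hecke algebra quotient, write $E_s=v^{-1}(1+T_s)$. The quadratic relations alone expand $v^3(E_sE_tE_s-E_s)$ and $v^4(E_sE_tE_sE_t-2E_sE_t)$ into the sums of the $T_w$ over dihedral groups of orders 6 and 8. Setting such an expression to zero for both orders of $s,t$ therefore imposes the braid relation and kills the dihedral sum.

Reversal of words defines an anti-automorphism of $A_n$. For $m<n$, the symbol $A_m$ inside $A_n$ denotes the image of the natural map, which we do not assume to be injective. We define words
$$
Z_{\bar1}=Z_1=\begin{cases}E_{\bar1}&\text{in type }B,\\ E_1E_{\bar1}&\text{in type }D,\end{cases}
\qquad Z_m=E_mZ_{m-1}E_m\quad(m\ge2).
$$
As elements of $A_n$, they are fixed by reversal.

## 2. Decorated tangles

A *decorated tangle on $N$ nodes* is a crossing-free collection of arcs in a rectangle, taken up to isotopy. The arcs are loops, together with edges which pair off $N$ nodes on the north face and $N$ nodes on the south face. Any arc exposed to the west face may carry a finite number of blobs. An edge is *propagating* if it joins the two faces. The product $TU$ is formed by placing $T$ above $U$.

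Let $\mathcal P_N$ be the $R$-span of these tangles, modulo Green's relations [**9**, Figures 8 and 9], which are as follows.

* **Type $B$.** An undecorated loop may be replaced by the factor $\delta$, and a loop with one blob by the factor $\delta'$. Two blobs on an arc may be replaced by one.
* **Type $D$.** An undecorated loop may be replaced by the factor $\delta$. Two blobs on an arc cancel. If some loop has exactly one blob, then a blob on any other arc may be erased.

Each instance of a relation remains one after multiplication by a tangle, so $\mathcal P_N$ is an associative algebra.

A *diagram* is a decorated tangle with no loops and at most one blob on each edge. In type $D$ we also allow a tangle with exactly one loop, where the loop carries one blob and the edges carry none.

Every tangle reduces to a scalar times a diagram. In type $B$, replace each positive number of blobs by one and remove the loops. In type $D$, reduce the numbers of blobs modulo 2. If a decorated loop remains, keep one such loop and erase all other blobs. Then remove the undecorated loops. Applying a relation beforehand does not change the result of this procedure, so the diagrams form a basis of $\mathcal P_N$.

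We label the south nodes as *points* $1,\dots,N$ from west to east, and the north nodes as points $N+1,\dots,2N$ from east to west. The edges of a diagram then form a noncrossing pairing of $1,\dots,2N$. An edge is exposed to the west face exactly when it is not nested inside another. An edge of the form $\{j,j+1\}$ is *short*. Every edge either is short or has a short edge nested inside it.

Adding an undecorated vertical edge on the east embeds $\mathcal P_{N-1}$ in $\mathcal P_N$. Interchanging north and south defines an anti-automorphism, which we call *reflection*.

Let $e_i$ be the undecorated diagram which joins the $i$th and $(i+1)$st nodes from the west on each face, and whose other edges are vertical. Let $e$ be the identity diagram with a blob on its westernmost edge, and put $e_{\bar1}=ee_1e$. Finally, put
$$
z=\begin{cases}e&\text{in type }B,\\ \text{the identity diagram with a decorated loop to its west}&\text{in type }D.\end{cases}
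$$

The $e_i$ satisfy $e_i^2=\delta e_i$, $e_ie_{i\pm1}e_i=e_i$, and $e_ie_j=e_je_i$ for $|i-j|>1$. The diagram $e$ commutes with $e_i$ for $i\ge2$. We also have
$$
\begin{aligned}
&e^2=e,\qquad e_1ee_1=\delta'e_1&&\text{in type }B,\\
&e^2=1,\qquad e_1e_{\bar1}=e_{\bar1}e_1=ze_1=ze_{\bar1}&&\text{in type }D.
\end{aligned}
$$
In both types, $z$ commutes with $e_s$ for each vertex $s$.

**Lemma 2.1.** *There is a homomorphism $\rho:A_n\to\mathcal P_{n+1}$ with $\rho(E_s)=e_s$. It carries reversal to reflection, and $\rho(Z_s)=ze_s$ for each vertex $s$.*

*Proof.* Only the relations involving $\bar1$ need to be checked. In type $D$, we know that $e_1$ and $e_{\bar1}$ commute, and the other relations follow from those for $e_1$ on conjugating by $e$. In type $B$, relations (1) and (2) are immediate from $e_{\bar1}=ee_1e$. Moreover, $e_2e_{\bar1}e_2=ee_2$, and multiplying this on either side by $e_{\bar1}$ gives (4).

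Each $e_s$ is fixed by reflection. The formula for $\rho(Z_s)$ follows from the identities above for $s\le2$, and then by induction, since $e_mze_{m-1}e_m=ze_m$ for $m\ge3$. ∎

Stacking the tangles of a word $y$ and reducing gives $\rho(y)=cd$, with $c\in R$ and $d$ a diagram. We call $d$ the *diagram of $y$*. It is defined by the reduction procedure even when $c=0$.

## 3. The main results

A diagram of type $B$ on $N$ nodes is *admissible* if one of the following holds.

* **(B1)** The points $1$ and $2N$ are joined, and there are no blobs.
* **(B1′)** The points $1$ and $2N$ are joined by the only decorated edge, and not all edges propagate.
* **(B2)** The points $1$ and $2N$ lie on two different edges, both decorated.

A diagram of type $D$ is *admissible* if one of the following holds.

* **(D1)** It has a decorated loop, and not all edges propagate.
* **(D2)** It has no loop and an even number of blobs.

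**Theorem 3.1 (Green).** *Let $n\ge2$, $1/2\in R$ and $\delta'=\delta/2$. The assignments $E_1\mapsto2e_{\bar1}$ and $E_i\mapsto e_i$ for $i>1$ identify $TL(B_n)$ with the subalgebra of $\mathcal P_{n+1}$ generated by $e_{\bar1},e_2,\dots,e_n$. The admissible diagrams of type $B$ form a basis of this subalgebra.*

**Theorem 3.2 (Green).** *Let $n\ge4$. The assignments $E_s\mapsto e_s$ identify $TL(D_n)$ with the subalgebra of $\mathcal P_n$ generated by $e_{\bar1},e_1,\dots,e_{n-1}$. The admissible diagrams of type $D$ form a basis of this subalgebra.*

By §1, both are special cases of the statement which we shall prove.

**Theorem 3.3.** *In either type, and for all $n\ge1$ and all $R,\delta,\delta'$, the map $\rho:A_n\to\mathcal P_{n+1}$ is injective. Its image is the span of the admissible diagrams.*

## 4. Combinatorics of admissible diagrams

The diagram $z$ is not admissible. We call a diagram *weakly admissible* if it is admissible or equal to $z$. In type $B$, an edge $\{1,2N\}$ hides all the others from the west face, so the condition is that the points $1$ and $2N$ are either joined or lie on two decorated edges. In type $D$, the condition is that there is a loop or an even number of blobs.

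**Lemma 4.1.** *Let $N\ge2$ and $1\le j\le N$, and let $d$ be a diagram on $N-1$ nodes. Then $d\,e_{N-1}e_{N-2}\cdots e_j$ is the diagram obtained from $d$ by renumbering each point $p\ge j$ as $p+2$ and inserting an undecorated short edge $\{j,j+1\}$. In particular, right multiplication by $e_{N-1}$ is injective on $\mathcal P_{N-1}$.*

*Proof.* For $j=N$ the product of generators is empty, and the claim describes the embedding of $\mathcal P_{N-1}$. For $j<N$, the tangle $e_{N-1}\cdots e_j$ joins the two easternmost north nodes, joins the south nodes $j$ and $j+1$, and connects the remaining nodes in order. Placed below $d$, it leads the point $N-1$ of $d$ up the added vertical edge to the point $N+1$, and it moves the other south points as stated. No loop is formed. ∎

**Lemma 4.2.** *The diagram of every word is admissible. Conversely, every admissible diagram equals $\rho(x)$ for some word $x$.*

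*Proof.* The empty word gives the identity. The last letter of a nonempty word produces a non-propagating edge, so its diagram is not $z$. In type $D$, the stacked tangle has an even number of blobs, and reduction preserves this unless a decorated loop remains. In type $B$, the points $1$ and $2N$ are joined if $E_{\bar1}$ does not occur. Otherwise the edge from each of them runs vertically until it meets a copy of $e_{\bar1}$, where it acquires a blob. This proves the first assertion.

For the converse, we show by induction on $N$ that every weakly admissible diagram $d$ on $N$ nodes equals $w$ or $zw$, where $w$ is a possibly empty product of the generators $e_s$. For $N=1$, the only such diagrams are $1$ and $z$. Let $N\ge2$.

Suppose first that $d$ has an undecorated short edge $\{j,j+1\}$. The claim is invariant under reflection, so we may assume that $j\le N$. In type $B$ we have $j\ge2$, because an undecorated edge at the point $1$ must end at $2N$. We also have $j+1<2N$. Deleting the short edge therefore leaves a weakly admissible diagram $d'$, in either type. By Lemma 4.1, $d=d'e_{N-1}\cdots e_j$, and induction applies.

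Suppose instead that all short edges are decorated. None of them can then be nested, so $d$ consists of the decorated edges $\{1,2\},\{3,4\},\dots,\{2N-1,2N\}$. Let $d'$ be the diagram of the same form on $N-1$ nodes, except that in type $D$ we remove the blob from $\{1,2\}$. Then $d'$ is weakly admissible, and all the edges of $d'e$ are decorated. By Lemma 4.1,
$$d=(d'e)\,e_{N-1}\cdots e_2e_1\,e=d'e_{N-1}\cdots e_2e_{\bar1},$$
and induction applies again.

Finally, if $d=zw$ is admissible, then $w$ is nonempty, say $w=e_sw'$. Hence $d=\rho(Z_s)w'$ is the image of a word. ∎

**Example.** In type $D$, let $d$ have edges $\{1,2\},\{3,4\}^\bullet,\{5,6\}^\bullet$, where a dot marks a blob. Deleting $\{1,2\}$ leaves $e_{\bar1}$ on two nodes, so $d=e_{\bar1}e_2e_1$.

## 5. Proofs of the main results

Lemma 4.2 identifies the image of $\rho$, so it remains to prove injectivity. We begin with the left ideal generated by the highest generator.

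**Lemma 5.1.** *If $s<m$, then $E_sZ_m=Z_sE_m$.*

*Proof.* If $m=s+1$, the left side is $E_sE_mZ_sE_m$. When $s$ is ordinary, $Z_s$ can be written with first letter $E_s$, and we apply (3). Otherwise $Z_s=E_s$, and we apply (4). If $m>s+1$, then $E_m$ commutes with $E_s$ and $Z_s$, so by induction
$$E_sZ_m=E_mE_sZ_{m-1}E_m=E_mZ_sE_{m-1}E_m=Z_sE_m.\qquad∎$$

**Lemma 5.2.** *For $n\ge2$, we have $A_nE_n=A_{n-1}E_n+RZ_n$.*

*Proof.* The right side, $L$, contains $E_n$ and lies in $A_nE_n$, so it suffices to show that $L$ is a left ideal. Lemma 5.1 gives $A_{n-1}L\subseteq L$, and $E_nZ_n=\delta Z_n$. We are left to prove that $E_nA_{n-1}E_n\subseteq L$.

The algebra $A_1$ is spanned by $1$ and $Z_1$, together with $E_1$ and $E_{\bar1}$ in type $D$. Hence $E_2A_1E_2\subseteq RE_2+RZ_2$, which settles the case $n=2$.

For $n>2$, split a word in $A_{n-1}$ at its first occurrence of $E_{n-1}$, if there is one, and apply the reversal of the inductive hypothesis. This gives
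$$A_{n-1}=A_{n-2}+A_{n-2}E_{n-1}A_{n-2}+A_{n-2}Z_{n-1}.$$
Since $E_n$ commutes with $A_{n-2}$, we obtain $E_nA_{n-1}E_n\subseteq A_{n-2}E_n+A_{n-2}Z_n\subseteq L$. ∎

We call a word *trivial* if it has no ordinary letter. The trivial words are the empty word and, in type $B$, the powers of $E_{\bar1}$. Each is a scalar multiple of $1$ or of $E_{\bar1}$.

**Lemma 5.3.** *Let $n\ge3$ in type $B$, or $n\ge2$ in type $D$, and let $y$ be a nontrivial word. Then $yP=y=Qy$ for some $P\in E_tA_n$ and $Q\in A_nE_{t'}$, with $t$ and $t'$ ordinary. Furthermore, the diagram of $y$ is not the diagram of a trivial word.*

*Proof.* By reversal, it is enough to find $P$. Let $E_s$ be the last ordinary letter of $y$.

If $E_s$ can be commuted to the end of $y$, choose an ordinary neighbour $t$ of $s$, which exists by the hypothesis on $n$. By (3), we may take $P=E_tE_s$. In this case the diagram of $y$ joins the south nodes $s$ and $s+1$, so it is neither $1$ nor, in type $B$, $e_{\bar1}$.

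Otherwise we are in type $B$, and $y=uE_2E_{\bar1}^k$ with $k\ge1$. By (1) and (4), we may take $P=E_2E_{\bar1}$. The edge at the third south node is now decorated, which is not so in $1$ or $e_{\bar1}$. ∎

*Proof of Theorem 3.3.* We prove injectivity by induction on $n$.

The algebra $A_1$ is spanned by $1$ and $E_{\bar1}$, together with $E_1$ and $E_1E_{\bar1}$ in type $D$. These map to distinct diagrams. In type $B$, the algebra $A_2$ is spanned by the seven alternating words of length at most three. They also map to distinct diagrams:

| Word | Edges of its image |
|---|---|
| $1$ | $\{1,6\},\ \{2,5\},\ \{3,4\}$ |
| $E_2$ | $\{1,6\},\ \{2,3\},\ \{4,5\}$ |
| $E_2E_{\bar1}E_2$ | $\{1,6\}^\bullet,\ \{2,3\},\ \{4,5\}$ |
| $E_{\bar1}$ | $\{1,2\}^\bullet,\ \{3,4\},\ \{5,6\}^\bullet$ |
| $E_{\bar1}E_2$ | $\{1,4\}^\bullet,\ \{2,3\},\ \{5,6\}^\bullet$ |
| $E_2E_{\bar1}$ | $\{1,2\}^\bullet,\ \{3,6\}^\bullet,\ \{4,5\}$ |
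| $E_{\bar1}E_2E_{\bar1}$ | $\{1,2\}^\bullet,\ \{3,4\}^\bullet,\ \{5,6\}^\bullet$ |

We may therefore assume that $n$ is as in Lemma 5.3. Let $K=\ker\rho$.

*Step 1: $KE_t=0=E_tK$ for every ordinary $t$.* Let $k\in K$. By Lemma 5.2, $kE_n=aE_n+bZ_n$ with $a\in A_{n-1}$ and $b\in R$. Applying $\rho$ gives $(\rho(a)+bz)e_n=0$, so $\rho(a)+bz=0$ in $\mathcal P_n$ by Lemma 4.1. By Lemma 4.2, $\rho(a)$ is a combination of admissible diagrams. Since $z$ is not admissible, $b=0$ and $\rho(a)=0$. The inductive hypothesis gives $a=0$, and thus $KE_n=0$.

If $s,t$ are adjacent ordinary vertices and $KE_s=0$, then
$$KE_t=KE_tE_sE_t\subseteq KE_sE_t=0.$$
The ordinary vertices form a connected graph, so $KE_t=0$ for all of them. Since $K$ is stable under reversal, we also have $E_tK=0$.

*Step 2: $K=0$.* For each admissible diagram $d$, use Lemma 4.2 to choose a word $x_d$ with $\rho(x_d)=d$. Take the empty word for $d=1$ and, in type $B$, take $E_{\bar1}$ for $d=e_{\bar1}$. The images of the $x_d$ are linearly independent, so it suffices to show that every word $y$ is a multiple of some $x_d$. This is clear if $y$ is trivial.

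Let $y$ be nontrivial, with diagram $d$ and $\rho(y)=cd$. By Lemma 5.3, $x_d$ is also nontrivial. Put $x=cx_d$, so that $x-y\in K$. Lemma 5.3, applied to $x_d$ and to $y$, supplies $P$ and $Q$ with $xP=x$ and $Qy=y$. By Step 1, $(x-y)P=0=Q(x-y)$, which says that $x=yP$ and $y=Qx$. Therefore
$$x=yP=QxP=Qx=y.\qquad∎$$

This completes the proofs of Theorems 3.1 and 3.2.

## 6. Applications

The rank formulas, which are an input to the proof in [**9**], now follow from the theorems. Write $C(n)=\frac1{n+1}\binom{2n}n$ for the number of noncrossing pairings of $2n$ points.

Given a loop-free diagram on $N$ nodes, form a walk by stepping up at the first point of each edge and down at the second. Then reverse the sign of each excursion whose outer edge is decorated. This gives a bijection with the $\binom{2N}N$ walks of length $2N$ from $0$ to $0$.

For $TL(B_n)$, there are $C(n)$ diagrams satisfying (B1). The other admissible diagrams, together with $z$, correspond to the $\binom{2n}n$ walks of length $2n+2$ which start with a down step and end with an up step. For $TL(D_n)$, there are $C(n)-1$ diagrams satisfying (D1). Adding or removing a blob on the edge at the point $1$ shows that exactly half of the loop-free diagrams satisfy (D2). Hence both algebras are free, with
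$$\operatorname{rank}TL(B_n)=(n+2)C(n)-1,\qquad \operatorname{rank}TL(D_n)=\frac{n+3}{2}\,C(n)-1.$$

Kauffman's calculus in type $A$ is also a consequence. The type $A$ algebra on $E_1,\dots,E_n$ embeds in the type $D$ algebra $A_n$, because sending $E_{\bar1}$ to $E_1$ defines a retraction. The proof of Lemma 4.2 writes each undecorated diagram as a product of $e_1,\dots,e_n$. So $\rho$ identifies the type $A$ algebra with the span of the undecorated diagrams.
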